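\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\title[A Second Moment Proof of Strong Approximation]{A Second Moment Proof of Strong Approximation for the Four-Times Punctured Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the group generated by the three Vieta involutions of the surface
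$$X^2+Y^2+Z^2=XYZ+AX+BY+CZ+D.$$
Kingsbury-Neuschotz proved that, for a density one set of primes $p$ and all nondegenerate parameters, the $\F_p$-points form one giant $\Gamma$-orbit together with reductions of finite complex orbits. We give a short proof. One application of the Cauchy--Schwarz inequality shows that an invariant set either has $p^{o(1)}$ points or meets nearly every conic section, and this yields the giant orbit. The other orbits are lifted to characteristic zero by solving a linear system for the parameters. The same argument counts the large orbits for degenerate parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every positive integer solution of the Markoff equation $X^2+Y^2+Z^2=3XYZ$ can be reached from $(1,1,1)$ by Vieta involutions, which exchange the two roots of the equation in one variable. Baragar conjectured that the same is true of the nonzero solutions modulo a prime. Bourgain, Gamburd, and Sarnak \cite{BGS} proved this for a density one set of primes, Chen \cite{Chen} extended it to all large primes, and a recent preprint of Jabara \cite{Jabara} treats every $p\geq5$.

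We consider the relative character varieties $\cS=\cS_{A,B,C,D}$ of the four-times punctured sphere,
\begin{equation}\label{MainEq}
X^2+Y^2+Z^2=XYZ+AX+BY+CZ+D,
\end{equation}
and the group $\Gamma$ generated by
$$V_1:x\mapsto A+yz-x,\qquad V_2:y\mapsto B+xz-y,\qquad V_3:z\mapsto C+xy-z,$$
where each $V_i$ fixes the other two coordinates. Transitivity on $\cS(\F_p)$ can fail for two reasons. Finite orbits over $\mathbb{C}$ reduce to orbits of bounded size, and we write $\cS^*(p)$ for what is left when these are removed (Notation \ref{not:E}). Also, for the \textit{degenerate} parameters of Definition \ref{def:degenerate}, a quadratic character separates several large orbits. The main theorem of Kingsbury-Neuschotz \cite{KN} says that for almost all primes nothing else goes wrong. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{KN}, Theorem 1.1]\label{th:main}
There is a set $\mathcal{N}$ of primes, with $|\mathcal{N}\cap[1,L]|\ll_\epsilon L^\epsilon$ for every $\epsilon>0$, such that $\Gamma$ acts transitively on $\cS^*(p)$ for all $p\notin\mathcal{N}$ and all nondegenerate $(A,B,C,D)\in\F_p^4$. Thus $\cS(\F_p)$ is the union of one giant orbit and possibly some orbits of bounded size, which are reductions of finite complex orbits.
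\end{theorem}

We deduce this from the next two statements. Throughout, $\tau$ is the number of divisors of $p^2-1$, so that $\tau\ll_\epsilon p^\epsilon$. Implied constants, and the meaning of ``$p$ is large,'' are absolute unless a subscript says otherwise.

\begin{theorem}\label{th:giant}
If $p$ is large and the parameters are nondegenerate, then one $\Gamma$-orbit contains all but $O(\tau^8)$ points of $\cS(\F_p)$.
\end{theorem}

\begin{theorem}\label{th:lift}
For each integer $T\geq1$ there is a positive integer $Q_T$ with $\log Q_T\ll T^{90}$ and the following property. If $p$ is odd and $p\nmid Q_T$, then for all parameters in $\F_p$, every orbit with at most $T$ points lifts to a finite orbit in characteristic zero, in the sense of Definition \ref{def:lift}.
\end{theorem}

\begin{remark}[Uniformity in the parameters]
By Theorem \ref{th:lift}, an orbit which does not lift has $\gg(\log p)^{1/90}$ points. The corresponding bound in \cite{KN} has the better exponent $1/3$ but depends on the parameters, and the uniform statement there has no rate.
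\end{remark}

The proof in \cite{KN}, like the later explicit arguments of Jiang \cite{Jiang} and Jabara \cite{Jabara} for subfamilies, follows the plan of \cite{BGS}. A ``middlegame'' moves a point step by step to points of larger order, an ``endgame'' joins it to a ``cage'' of conics, and a further point count connects the cage. Since a given point must be followed, each exceptional conic that it may lie on needs its own treatment. For special parameters, \cite{KN} also enlarges $\Gamma$ and later descends to $\Gamma$ again. Its ``opening'' combines a spreading-out argument with a theorem, derived from \cite{CKSZ}, on the orders of points of curves.

We work instead with a whole invariant set. Many of its conics carry twist orbits of one common length, and these orbits have nearly independent $y$-coordinates. By Cauchy--Schwarz, the set is either tiny or meets nearly every conic. Many conics lie in a single orbit, so a set and its complement cannot both meet nearly every conic. This proves Theorem \ref{th:giant} with no iteration, no cage connectivity argument and no larger group, and the exceptional conics are simply discarded. Theorem \ref{th:lift} rests on the observation that the conditions defining a finite orbit are linear in $A,B,C,D$.

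Those two steps are the contribution of this paper. The other ingredients have the following sources, though we prove them here. The description of the conics and the role of nondegeneracy come from \cite[\S\S5--6]{KN}, which builds on \cite{BGS}; the quartic $f$ below appears already in \cite{CL}. Proposition \ref{prop:pair} combines a Weil estimate as in \cite{BGS} with a special case of the bound of Corvaja and Zannier \cite{CZ}, proved by a version of their Wronskian method (compare \cite{KMSV} and \cite[\S\S4--5]{Jabara}, where work of Tang is credited). Its irreducibility argument is the one in \cite[Lemma 3.1]{Jabara}; see also \cite{Jiang}. Lifting coordinates to cyclotomic integers is an idea of \cite{BGS}, carried out for fixed parameters in \cite[\S9.1]{KN}, and discarding the prime factors of one large integer follows \cite{CKSZ}. Beyond textbook facts we quote only Weil's bounds and the classification of finite complex orbits, which enters the definition of $\cS^*(p)$.

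\subsection{Equivalent and Degenerate Parameters}
Permuting the coordinates, or negating two of them, identifies the orbits on $\cS_{A,B,C,D}$ with those on the surface obtained by doing the same to $A,B,C$. Parameters or orbits related by a sequence of such moves are called \textit{equivalent}.

\begin{definition}\label{def:degenerate}
A quadruple in $\F_p^4$ is \textit{degenerate} if some equivalent quadruple satisfies
\begin{equation}\label{eq:degenerate}
A=B,\qquad 4D+A^2=8C+16.
\end{equation}
\end{definition}

Our method also recovers the orbit count of \cite[\S\S10--11]{KN}.

\begin{theorem}\label{th:degenerate}
The set $\mathcal{N}$ can be chosen so that the following also holds for $p\notin\mathcal{N}$. If $(A,B,C,D)\neq(0,0,0,4)$ satisfies \eqref{eq:degenerate}, then $\cS^*(p)$ consists of two orbits when $C\neq\pm A$, and of four when $C=\pm A$.
\end{theorem}

\subsection{Outline of the Paper}
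Section \ref{sec:finite} recalls the finite complex orbits, and Section \ref{sec:conics} describes the action on a conic. Theorem \ref{th:giant} is proved in Section \ref{sec:giant}, and Theorems \ref{th:lift} and \ref{th:main} in Section \ref{sec:opening}. Section \ref{sec:degenerate} proves Theorem \ref{th:degenerate} and is not needed for the main theorem.

\section{Finite Orbits in Characteristic Zero}\label{sec:finite}

We state the classification of Lisovyy and Tykhyy in the normalization \eqref{MainEq}.

\begin{theorem}[\cite{LT}, Theorem 1]\label{th:LT}
For complex parameters other than $(0,0,0,4)$, each finite $\Gamma$-orbit is equivalent to one of $45$ exceptional orbits, whose coordinates are algebraic integers, or to one of the following orbits of at most four points:
\begin{enumerate}
\item[(I)] a fixed point of $\Gamma$;
\item[(II)] the orbit of a point $(x,0,0)$, where $B=C=0$;
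\item[(III)] the orbit of $(-1,0,0)$, with parameters $(-2,v,v,-1)$;
\item[(IV)] the orbit of $(-1,-1,-1)$, with parameters $(v,v,v,4+3v)$.
\end{enumerate}
\end{theorem}

\begin{notation}\label{not:E}
As in \cite[\S2]{KN}, let $E(p)\subseteq\cS(\F_p)$ be the union of the orbits which, up to equivalence, have one of the forms (I)--(IV) over $\F_p$, or arise by reducing an exceptional orbit and its parameters modulo a degree one prime of the field generated by its coordinates. These orbits have bounded size. Put $\cS^*(p)=\cS(\F_p)\setminus E(p)$.
\end{notation}

\begin{definition}\label{def:lift}
Let $R$ be the localization of the ring of all algebraic integers at a fixed prime above $p$, and let $k=\overline{\F}_p$ be its residue field. An orbit $\cO\subseteq\cS_{A,B,C,D}(\F_p)$ \textit{lifts} if there are parameters $\theta\in R^4$ reducing to $(A,B,C,D)$ and a finite orbit in $\cS_\theta(R)$ reducing onto $\cO$.
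\end{definition}

\begin{lemma}\label{lem:E}
If $p$ is large and $(A,B,C,D)\neq(0,0,0,4)$ in $\F_p^4$, then every orbit which lifts lies in $E(p)$.
\end{lemma}
\begin{proof}
Since $\theta\neq(0,0,0,4)$, Theorem \ref{th:LT} applies to the lifted orbit. The forms (I)--(IV) are preserved by reduction. If the lifted orbit is exceptional, its coordinates generate an order in a number field, and this order reduces into $\F_p$. So the prime has degree one in that field unless $p$ divides the index of the order, which excludes finitely many $p$.
\end{proof}

\section{The Conic Sections}\label{sec:conics}

From now on $p$ is odd, $\chi_p$ is the Legendre symbol, and $\mu_n$ is the group of $n$th roots of unity in $k$. Let $C_1(x)$ be the set of points of $\cS(\F_p)$ with first coordinate $x$. For $x\in\F_p\setminus\{\pm2\}$ write $x=\lambda+\lambda^{-1}$. Then $\lambda\in\mu_q$, where $q=p-\chi_p(x^2-4)$. We call $q$ the \textit{type} of $x$, and the order of $\lambda^2$ its \textit{period}. Put
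$$f(x)=(x^2-4)(x^2-Ax-D)+B^2+BCx+C^2.$$

\begin{lemma}\label{lem:coordinates}
For $x\neq\pm2$, define coordinates $(a,b)$ on the plane $X=x$ by
$$y=\gamma+a+b,\quad z=\gamma'+\lambda a+\lambda^{-1}b,\quad\text{where }\ \gamma=\frac{2B+Cx}{4-x^2},\quad\gamma'=\frac{2C+Bx}{4-x^2}.$$
Then \eqref{MainEq} becomes $ab=\kappa$, where $\kappa=f(x)/(x^2-4)^2$, and
$$V_3(a,b)=(b,a),\qquad V_3V_2(a,b)=(\lambda^2a,\lambda^{-2}b).$$
The $\F_p$-points of the plane are those with
\begin{equation}\label{eq:rational}
(a^p,b^p)=(a,b)\ \text{ if }q=p-1,\qquad (a^p,b^p)=(b,a)\ \text{ if }q=p+1.
\end{equation}
In particular, $|C_1(x)|=q$ if $f(x)\neq0$.
\end{lemma}
\begin{proof}
We have $2\gamma=B+x\gamma'$ and $2\gamma'=C+x\gamma$. So in terms of $y_1=y-\gamma$ and $z_1=z-\gamma'$, the involutions are $V_2:y_1\mapsto xz_1-y_1$ and $V_3:z_1\mapsto xy_1-z_1$, and the equation is
$$(z_1-\lambda y_1)(z_1-\lambda^{-1}y_1)+\frac{f(x)}{x^2-4}=0.$$
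The product equals $-(x^2-4)ab$. Substitution gives $V_3(a,b)=(b,a)$ and $V_2(a,b)=(\lambda^{-2}b,\lambda^2a)$. Finally, \eqref{eq:rational} holds because $\lambda^p$ is $\lambda$ in the first case and $\lambda^{-1}$ in the second.
\end{proof}

\begin{definition}
A \textit{trace map} of type $q=p\pm1$ is a function $F(t)=\gamma+at+bt^{-1}$, where $\gamma\in\F_p$ and $a,b\in k^\times$ satisfy \eqref{eq:rational}. Its \textit{critical values} are $\gamma\pm2\sqrt{ab}$.
\end{definition}

Suppose that $x\neq\pm2$ has period $n$ and that $f(x)\neq0$. Each point of $C_1(x)$ then gives a trace map $F$, and the $y$-coordinates along its orbit under the twist $V_3V_2$ form the set $F(\mu_n)$. The critical values $\gamma\pm2\sqrt{\kappa}$ depend only on $x$, and we call them the critical values of $x$. Nondegeneracy enters the proof of Theorem \ref{th:giant} only through the following lemma.

\begin{lemma}\label{lem:nondegenerate}
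Suppose that the parameters are nondegenerate. Then
\begin{enumerate}
\item no element of $k$ is a critical value of more than two $x$;
\item $f$ is not a square in $k[x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The critical values of $x$ are the $y$-coordinates of the points $a=b=\pm\sqrt\kappa$, which are fixed by $V_3$. So they are the roots in $y$ of the discriminant of \eqref{MainEq} with respect to $Z$,
$$\delta(x,y)=(y^2-4)x^2+(2Cy+4A)x+C^2+4D+4By-4y^2.$$
For fixed $y$ this has at most two roots $x$, unless it vanishes identically. In that case $y=-2\sigma$ with $\sigma=\pm1$, $C=\sigma A$, and $4D+C^2=8\sigma B+16$. The equivalent quadruple $(C,\sigma A,\sigma B,D)$ then satisfies \eqref{eq:degenerate}.

(2) Suppose that $f=g^2$ with $g=x^2-4-(C'+B'x/2)$. Evaluating at $\pm2$ gives $(B'\pm C')^2=(B\pm C)^2$ for both signs, so $(B',C')$ is $\pm(B,C)$ or $\pm(C,B)$. Replacing $(B,C)$ by any of these is an equivalence which preserves $f$, so we may assume $(B',C')=(B,C)$. Then
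$$0=f-g^2=(x^2-4)\bigl((B-A)x+2C+4-D-B^2/4\bigr),$$
which gives \eqref{eq:degenerate}.
\end{proof}

We use Weil's bound in two standard forms.
\begin{itemize}
\item An absolutely irreducible affine plane curve of degree $d$ over $\F_p$ has $p+O(d^2\sqrt p)$ rational points \cite[Theorem 5.4.1]{FJ}.
\item If $g\in\F_p(w)$ has degree $d$ and is not a square in $k(w)$, then $\sum_{w\in\F_p}\chi_p(g(w))\ll d\sqrt p$, poles being omitted \cite[Theorem 5.41]{LN}.
\end{itemize}
To apply them on $\mu_q$ we substitute
\begin{equation}\label{eq:substitution}
t=w\ \text{ if }q=p-1,\qquad t=\frac{w+\iota}{w-\iota}\ \text{ if }q=p+1,
\end{equation}
where $\iota^2\in\F_p$ is a nonresidue. In the second case this is a bijection from $\mathbb{P}^1(\F_p)$ to $\mu_{p+1}$, and applying Frobenius to its coefficients replaces $t$ by $1/t$. Hence, in both cases, $F(t^e)\in\F_p(w)$ for every trace map $F$ of type $q$ and every $e\geq1$.

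\begin{proposition}\label{prop:connected}
If $p$ is large and the parameters are nondegenerate, there are more than $2p^{3/4}$ values of $x$ for which $C_1(x)$ is a single $\langle V_2,V_3\rangle$-orbit of size $p+1$.
\end{proposition}
\begin{proof}
Suppose that $\lambda$ generates $\mu_{p+1}$ and that $\chi_p(f(x))=-1$. The points of $C_1(x)$ correspond to the solutions of $a^{p+1}=\kappa$, which form a coset of $\mu_{p+1}$. The twist $V_3V_2$ multiplies $a$ by a generator of the squares in $\mu_{p+1}$. The involution $V_3$ multiplies $a$ by $a^{p-1}$, which is a nonsquare in $\mu_{p+1}$ because $(a^{p-1})^{(p+1)/2}=\kappa^{(p-1)/2}=-1$. So $C_1(x)$ is one orbit.

To count such $x$, let $\Sigma$ be the sum of $\chi_p(f(\lambda+\lambda^{-1}))$ over the generators $\lambda$ of $\mu_{p+1}$. Suppose first that $f$ has a root $x_0\neq\pm2$ of odd multiplicity. For $d\mid p+1$ the zeros of $t^d+t^{-d}-x_0$ are simple, so $f(t^d+t^{-d})$ is not a square in $k(t)$. M\"obius inversion and Weil's bound give
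$$\Sigma=\sum_{d\mid p+1}\frac{\mu(d)}{d}\sum_{t\in\mu_{p+1}}\chi_p\bigl(f(t^d+t^{-d})\bigr)\ll\tau\sqrt p.$$
If there is no such root, then the monic quartic $f$, not being a square, equals $(x^2-4)(x-v)^2$ with $v\in\F_p$. Every term of $\Sigma$ is then at most $0$, because $\chi_p(x^2-4)=-1$.

In both cases at most eight terms vanish, so at least $\varphi(p+1)/2-O(\tau\sqrt p)$ terms equal $-1$. Each $x$ accounts for two terms, and $\varphi(p+1)\geq p/\tau$.
\end{proof}

\section{Middlegame and Endgame in One Step}\label{sec:giant}

\subsection{Intersections of Two Twist Orbits}

\begin{proposition}\label{prop:pair}
Let $F$ and $G$ be trace maps of type $q$ with no common critical value, and let $n\mid q$. The number $N$ of pairs $(t,s)\in\mu_n\times\mu_n$ with $F(t)=G(s)$ satisfies
$$N\leq\frac{n^2}{p}+O(n^{2/3}).$$
\end{proposition}
\begin{proof}
For $e\mid q$, let $W_e\subset(k^\times)^2$ be the curve $F(t^e)=G(s^e)$. We first show that it is irreducible. Write $F=\gamma+at+bt^{-1}$. The extension $k(t)/k(y)$ defined by $y=F(t^e)$ is Galois of degree $2e$, with automorphisms $t\mapsto\zeta t$ for $\zeta^e=1$ and $t\mapsto\xi/t$ for $\xi^e=b/a$. It is tame, and is branched only over $\infty$ and the critical values of $F$. The same applies to $G$. The intersection of the two extensions is therefore tame and unramified away from $\infty$, so it equals $k(y)$ by the Riemann--Hurwitz formula. Being Galois, the extensions are linearly disjoint, and $W_e$ is irreducible.

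\textit{The case $n\geq p^{3/4}$.} Take $e=q/n$, so that $W_e$ has $e^2N$ points in $\mu_q\times\mu_q$. Making the substitution \eqref{eq:substitution} in both variables gives an absolutely irreducible plane curve over $\F_p$ of degree at most $4e$, and all but $O(e)$ of these points become affine rational points. Weil's bound gives $e^2N\leq p+O(e^2\sqrt p)$. Hence $N\leq n^2/p+O(\sqrt p)$, and $\sqrt p\leq n^{2/3}$.

\textit{The case $n<p^{3/4}$.} Put $h=\lfloor n^{1/3}/16\rfloor$ and $r=h^2$. We may assume $h\geq1$, since otherwise $n$ is bounded. Let $M_1,\dots,M_r$ be the monomials $t^{ni}s^{nj}$ with $1\leq i,j\leq h$, viewed as functions on $W_1$. The derivatives $F'(t)$ and $G'(s)$ have no common zero on $W_1$. So $W_1$ is smooth, and
$$\partial=ts\bigl(G'(s)\,\partial_t+F'(t)\,\partial_s\bigr)$$
is a regular vector field on it with no zeros. We shall count the zeros of the Wronskian
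$$\Phi=\det\bigl(\partial^{\,l}(M_\nu-1)\bigr)_{0\leq l<r,\ 1\leq\nu\leq r}.$$
Define the \textit{weight} of a Laurent polynomial as the largest $|i|+|j|$ among its monomials $t^is^j$. The functions $t^{\pm1},s^{\pm1}$ each have two poles on the smooth completion of $W_1$. So a nonzero function of weight at most $d$ has at most $8d$ zeros, counted with multiplicity.

The functions $M_\nu-1$ are linearly independent over $k$. Otherwise some nonzero polynomial in $t^n$ and $s^n$, of degree at most $nh$ in $t$, would vanish on $W_1$, and hence on all its translates by $\mu_n\times\mu_n$. Comparing the coefficients of $t^{\pm1}$ and $s^{\pm1}$ in $F(t)-G(s)$ shows that only $\pm(1,1)$ can stabilize $W_1$. So there are at least $n^2/2$ distinct translates, each of degree $2$ in $t$. This forces $nh\geq n^2$, which is false.

Next, $\Phi\neq0$. Fix a point of $W_1$, and choose a basis of the span of the $M_\nu-1$ with distinct orders of vanishing $e_1<\dots<e_r$ at that point. These functions have weight at most $2nh$, so $e_r\leq16nh\leq n^{4/3}<p$. In a local parameter, the coefficient of their Wronskian in degree $\sum e_i-\binom r2$ is a nonzero multiple of $\prod_{i<j}(e_j-e_i)$, which is nonzero in $k$.

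At each of the $N$ points being counted, every $M_\nu-1$ is divisible by a local parameter $\pi$. Multiplying $r$ functions by $\pi$ multiplies their Wronskian by $\pi^r$, so $\Phi$ vanishes there to order at least $r$. On the other hand,
$$\partial(t^is^j)=\bigl(i\,sG'(s)+j\,tF'(t)\bigr)t^is^j,$$
and the factor in parentheses has weight at most $1$. So $M_\nu^{-1}\partial^{\,l}M_\nu$ has weight at most $l$. After column $\nu$ is divided by $M_\nu$, row $0$ of our matrix has weight at most $2nh$, and row $l\geq1$ has weight at most $l$. Thus $\Phi/(M_1\cdots M_r)$ has weight at most $2nh+r^2$. It follows that $rN\leq8(2nh+r^2)$, that is, $N\leq16n/h+8h^2\ll n^{2/3}$.
\end{proof}

\subsection{The Second Moment}

\begin{lemma}\label{lem:moment}
Let $F_1,\dots,F_\ell$ be trace maps of type $q$, no three of which share a critical value. Suppose that $n\mid q$ and $n\geq\ell\geq1$. If a set $U\subseteq\F_p$ contains every $F_i(\mu_n)$, then
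$$\frac1{|U|}\leq\frac1p+O(\ell^{-4/3}).$$
\end{lemma}
\begin{proof}
Let $N_{ij}$ count the solutions of $F_i(t)=F_j(s)$ in $\mu_n\times\mu_n$. For at most $3\ell$ pairs $(i,j)$ the two maps share a critical value, and for these we use $N_{ij}\leq2n$. Proposition \ref{prop:pair} covers the other pairs. Applying Cauchy--Schwarz to the fibers of $(i,t)\mapsto F_i(t)$ gives
$$\frac{(\ell n)^2}{|U|}\leq\sum_{i,j}N_{ij}\leq6\ell n+\ell^2\Bigl(\frac{n^2}p+O(n^{2/3})\Bigr).$$
Now divide by $(\ell n)^2$ and use $n\geq\ell$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $p$ be large and the parameters nondegenerate. A $\Gamma$-invariant set $\cO\subseteq\cS(\F_p)$ either has $O(\tau^8)$ points, or meets $C_1(x)$ for all but at most $p^{3/4}$ values of $x\in\F_p$.
\end{proposition}
\begin{proof}
Let $m_1$ and $m_2$ be the numbers of distinct first and second coordinates in $\cO$. We show that either $|\cO|\ll\tau^8$, or both $m_i$ are at least $p-p^{3/4}$. By symmetry we may assume $m_1\geq m_2$. Since $|\cO|\leq2m_1m_2$, we may also assume $m_1\geq12$.

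Discard the at most six first coordinates with $(x^2-4)f(x)=0$. Among the rest, some $\ell\geq m_1/(4\tau)$ have the same type $q$ and the same period $n$. They are all of the form $\lambda+\lambda^{-1}$ with $\lambda\in\mu_{2n}\setminus\{\pm1\}$, so $\ell\leq n$. For each of them choose a point of $\cO\cap C_1(x)$, and let $F_x$ be its trace map. Then $F_x(\mu_n)$ consists of second coordinates of points of $\cO$. Lemmas \ref{lem:nondegenerate}(1) and \ref{lem:moment} give
\begin{equation}\label{eq:key}
\frac1{m_1}\leq\frac1{m_2}\leq\frac1p+O\Bigl(\bigl(\tau/m_1\bigr)^{4/3}\Bigr).
\end{equation}
If $m_1\leq p/2$, this gives $1/m_1\ll(\tau/m_1)^{4/3}$, so $m_1\ll\tau^4$ and $|\cO|\ll\tau^8$. If $m_1>p/2$, it gives $p-m_2\ll\tau^{4/3}p^{2/3}$, so $m_2\geq p-p^{3/4}$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:giant}]
Let $\mathcal{C}$ be the orbit containing one of the conics of Proposition \ref{prop:connected}. It has more than $p$ points, so it satisfies the second alternative of Proposition \ref{prop:dichotomy}. It therefore meets, and hence contains, more than $p^{3/4}$ of those conics. The invariant set $\cS(\F_p)\setminus\mathcal{C}$ misses all of these, so it satisfies the first alternative.
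\end{proof}

\section{Opening}\label{sec:opening}

\subsection{Lifting Small Orbits}

\begin{proof}[Proof of Theorem \ref{th:lift}]
Let $\cO$ be an orbit with at most $T$ points. Call a point a \textit{leaf} if at least two of the $V_i$ fix it, and \textit{inner} otherwise.

Suppose first that $\cO$ consists of leaves, so that $|\cO|\leq2$. If $\cO$ is a fixed point, lift it to $(x,y,z)\in\mathbb{Z}^3$, take $2x-yz$, $2y-xz$, $2z-xy$ as the first three parameters, and solve \eqref{MainEq} for the fourth. Otherwise, say, $\cO=\{(x,y,z),(x',y,z)\}$ with $x\neq x'$ and both points fixed by $V_2$ and $V_3$. This forces $y=z=B=C=0$. Lift $x,x'$ to integers and take $\theta=(x+x',0,0,-xx')$.

Now suppose that $\cO$ has inner points. Let $\Omega\subset R$ be the set of numbers $\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity of order at most $2T$. Every coordinate of an inner point $P\in\cO$ is the reduction of an element of $\Omega$. By symmetry it is enough to check this for the first coordinate $x$, and it is clear for $x=\pm2$. Otherwise $(a,b)\neq(0,0)$ in Lemma \ref{lem:coordinates}, since $P$ is not fixed by both $V_2$ and $V_3$. The length of the $V_3V_2$-orbit of $P$ is then the order of $\lambda^2$, so $\lambda$ has order at most $2T$.

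Choose a lift $\widetilde P\in\Omega^3$ of each inner point $P\in\cO$. Regard the parameters $\theta$ as unknowns, and impose the following conditions for all inner $P$ and all $i$:
\begin{enumerate}
\item $\widetilde P$ lies on $\cS_\theta$;
\item $V_i\widetilde P=\widetilde{V_iP}$, if $V_iP$ is inner;
\item $V_jV_i\widetilde P=V_i\widetilde P$ for both $j\neq i$, if $V_iP$ is a leaf.
\end{enumerate}
Here the involutions act on lifted points with the parameters $\theta$. For any solution $\theta$, the points $\widetilde P$ and $V_i\widetilde P$ form a finite invariant subset of $\cS_\theta$. So it suffices to find a solution in $R^4$ which reduces to $(A,B,C,D)$.

All of these conditions are linear equations in $\theta$. For example, (3) with $(i,j)=(1,2)$ and $\widetilde P=(x,y,z)$ reads $\theta_2+(\theta_1+yz-x)z=2y$. The reduced system has the solution $(A,B,C,D)$; for (3), note that the leaf $V_iP$ differs from $P$, so the two involutions fixing it are the $V_j$ with $j\neq i$.

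The augmented matrix has five columns, and each row has one of finitely many shapes and involves at most six elements of $\Omega$. So there is a finite list of integer polynomials, independent of $p$, $T$ and $\cO$, such that every minor is the value of one of them at a point of $\Omega^{30}$. Let $Q_T$ be the product of the absolute values of the norms of all nonzero such values. There are $O(T^{60})$ values, each an algebraic integer of degree $O(T^{30})$ whose conjugates are $O(1)$. Hence $\log Q_T\ll T^{90}$.

If $p\nmid Q_T$, then every minor is zero or a unit of $R$. The coefficient matrix and the augmented matrix therefore have the same ranks as their reductions. As the reduced system is solvable, both have the same rank $d$. Choose a $d\times d$ minor of the coefficient matrix which is a unit. Lift the $4-d$ parameters outside its columns arbitrarily to $R$, and solve its $d$ equations by Cramer's rule. The resulting $\theta\in R^4$ reduces to $(A,B,C,D)$. It satisfies the whole system, because these $d$ rows span the row space of the augmented matrix.
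\end{proof}

\subsection{Proof of the Main Theorem}\label{subsec:completion}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $c$ be at least the implied constant in Theorem \ref{th:giant}. Let $\mathcal{N}$ consist of the primes which are not large, together with those for which some orbit of at most $c\tau^8$ points, for some parameters, fails to lift. Given $L$, let $T$ be the largest value of $\lceil c\tau^8\rceil$ over $p\leq L$, so that $T=L^{o(1)}$. By Theorem \ref{th:lift}, each large prime in $\mathcal{N}\cap[1,L]$ divides $Q_T$. Hence $|\mathcal{N}\cap[1,L]|\ll T^{90}\ll_\epsilon L^\epsilon$.

Let $p\notin\mathcal{N}$ and let the parameters be nondegenerate; in particular they are not $(0,0,0,4)$. Every orbit other than the giant orbit $\mathcal{C}$ of Theorem \ref{th:giant} lifts, and so lies in $E(p)$ by Lemma \ref{lem:E}. The orbit $\mathcal{C}$ is too large to lie in $E(p)$. Therefore $\cS^*(p)=\mathcal{C}$.
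\end{proof}

\section{Degenerate Parameters}\label{sec:degenerate}

Let $p$ be large, and let $(A,B,C,D)\neq(0,0,0,4)$ satisfy \eqref{eq:degenerate}. If $C=\pm A$, we may negate $A$ and $B$ if necessary and assume $A=B=C$. Then $A\neq0$.

We first recall the obstruction of \cite[\S10]{KN}, which extends that of \cite{dCLM}. If $V_3(x,y,z)=(x,y,z')$ on $\cS$, Vieta's formulas give
$$(z+2)(z'+2)=(x+y-A/2)^2.$$
A point with $z=-2$ thus has $x+y=A/2$ and is fixed by $V_1$ and $V_2$, so no shortest path between two other points passes through it. Hence the nonzero values of $\chi_p(z+2)$ on an orbit agree. Call their common value $\sigma_3$, with $\sigma_3=1$ if there are none. If $A=B=C$, define $\sigma_1$ and $\sigma_2$ in the same way from $x+2$ and $y+2$.

If $C\neq\pm A$, divide $\cS(\F_p)$ into two \textit{classes} according to $\sigma_3$. Each has $\gg p^2$ points, since all but six of the planes $Z=z$ contain $p\pm1$ points. If $A=B=C$, divide it into four classes according to $(\sigma_1,\sigma_2)$. In this case
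\begin{equation}\label{eq:factor}
\delta(x,y)=(x^2-4)(y+2)(y-\rho(x)),\qquad\rho(x)=2-\frac{2A}{x-2},
\end{equation}
and $\rho$ is injective. For all but three $x$, each pair of signs $(\chi_p(y+2),\chi_p(y-\rho(x)))$ occurs for $p/4+O(1)$ values of $y$. So again each class has $\gg p^2$ points. We call $x$ \textit{admissible} for a class if $C\neq\pm A$, or if $A=B=C$ and $\chi_p(x+2)=\sigma_1$.

\begin{lemma}\label{lem:degenerate}
An invariant subset $\cO$ of a class either has $O(\tau^8)$ points, or meets $C_1(x)$ for all but at most $p^{3/4}$ admissible $x$.
\end{lemma}
\begin{proof}
If $C\neq\pm A$, the proof of Lemma \ref{lem:nondegenerate}(1) still applies, and therefore so does that of Proposition \ref{prop:dichotomy}.

If $A=B=C$, assume $m_1\geq m_2$ and choose $\ell$, $q$, $n$ and the $F_x$ as in that proof. By \eqref{eq:factor}, the critical values of $F_x$ are $-2$ and $\rho(x)$. Fix $\omega\in\F_p$ with $\chi_p(\omega)=\sigma_2$. We can then write
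$$\omega\bigl(F_x(t^2)+2\bigr)=G_x(t)^2,\qquad G_x(t)=\alpha t+\beta t^{-1},\qquad4\alpha\beta=\omega(\rho(x)+2)\neq0.$$
For $t\in\mu_{2n}\subseteq\mu_q$ the left side is a square in $\F_p$, so $G_x(t)^p=G_x(t)$. As $t$ and $t^{-1}$ are distinct characters of $\mu_{2n}$, it follows that $(\alpha,\beta)$ satisfies \eqref{eq:rational}. Thus the $G_x$ are trace maps of type $q$. No two share a critical value, since $\rho$ is injective, and together they take at most $2m_2$ values on $\mu_{2n}$. Lemma \ref{lem:moment} now gives \eqref{eq:key} with $2m_i$ in place of $m_i$. As before, either $|\cO|\ll\tau^8$, or both $m_i$ are at least $(p-p^{3/4})/2$. This suffices, since there are $(p-1)/2$ admissible $x$, and every first coordinate in $\cO$ other than $-2$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degenerate}]
Call an invariant subset of a class \textit{small} if it satisfies the first alternative of Lemma \ref{lem:degenerate}. Let $q$ be the one of $p\pm1$ which is $2$ modulo $4$. There are $\varphi(q)$ values of $x$ of period $q/2$. They are stable under negation and satisfy $\chi_p(4-x^2)=-1$, so each sign of $\chi_p(x+2)$ occurs for half of them. Unless $f(x)=0$, the conic $C_1(x)$ consists of just two $V_3V_2$-orbits. So every class has more than $3p^{3/4}$ admissible $x$ for which $C_1(x)$ meets at most two $\Gamma$-orbits.

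Suppose that a class were the disjoint union of two invariant sets, neither of them small. There is a second class with the same admissible values. By Lemma \ref{lem:degenerate}, these three disjoint invariant sets would all meet one of the conics just found, which is impossible.

Now add the orbits of a class one at a time, and stop when their union first fails to be small. The remaining orbits form a small set, as do those added before the last one. So one orbit contains all but $O(\tau^8)$ points of the class. If the constant $c$ in Subsection \ref{subsec:completion} is large enough, then for $p\notin\mathcal{N}$ all the other orbits lift, and lie in $E(p)$ by Lemma \ref{lem:E}. Thus $\cS^*(p)$ has exactly one orbit in each class.
\end{proof}

\end{document}
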